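# A short proof of Savale's estimate for the eta invariant, with a power saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savale proved that on a closed spin manifold of odd dimension $n$, the reduced eta invariant of the Dirac operator coupled to $A_0+ra$ is $o(r^{n/2})$. We give a short proof that uses no heat kernels, no Mehler formula and no local index theory. A separate final section improves the bound to $O(r^{n/2-1/6})$, still with no assumption on $a$ or on the metric.

## 1. Introduction

Let $(Y,g)$ be a closed Riemannian spin manifold of dimension $n=2m+1$, with spinor bundle $S$. Let $L$ be a Hermitian line bundle with a unitary connection $A_0$, and let $a=i\alpha$ be any smooth imaginary one-form. Write $D_r$ for the Dirac operator on $S\otimes L$ coupled to $A_0+ra$. Its eta function is

$$\eta(D_r,s)=\sum_{\lambda\ne0}\operatorname{sign}(\lambda)\,|\lambda|^{-s},\qquad \operatorname{Re}s>n,$$

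where $\lambda$ runs over the eigenvalues with multiplicity. The eta invariant $\eta(D_r)$ is the value of its continuation at $s=0$. The reduced eta invariant is $\bar\eta(D_r)=\frac12(\eta(D_r)+\dim\ker D_r)$.

**Theorem 1** (Savale [S1, Theorem 1.1]). *As $r\to\infty$,*

$$|\eta(D_r)|+\dim\ker D_r=o(r^{n/2}).$$

*In particular, $\bar\eta(D_r)=o(r^{n/2})$.*

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for Theorem 1, proves a stronger bound.

**Theorem 2.** *As $r\to\infty$, $\;|\eta(D_r)|+\dim\ker D_r=O(r^{n/2-1/6})$.*

### Previous results

The problem comes from the spectral flow estimates in Taubes's proof of the Weinstein conjecture [T1, T2]. Savale [S1] proved Theorem 1 and showed by examples that no general bound better than $O(r^{(n-1)/2})$ is possible. Tsai [Ts] obtained an $o(r^{3/2})$ remainder for the spectral flow on contact three-manifolds with adapted metrics.

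Using Birkhoff normal forms, Savale [S2] later proved the sharp bound $O(r^{(n-1)/2})$ when $\alpha$ is a contact form and the metric satisfies a compatibility condition. Dai and Li [DL] treated bundles of higher rank by Getzler rescaling. In the present setting their bound is $O(r^{n/2})$.

To my knowledge, Theorem 1 was the best bound for arbitrary $a$ and $g$, and [S1] contained its only proof.

### What is new

As in [S1], we split $\eta$ into a high-energy part, where cancellation occurs, and a low-energy part, which is bounded by counting eigenvalues. We control both parts by one function of two variables, $h^n\operatorname{Tr}f(hD_{b/h^2})$, which is smooth up to $h=0$ and $b=0$. This replaces each technical step of [S1].

| Step | In [S1] | Here |
|---|---|---|
| Comparison with a flat model | Maximum principle, Gaussian bounds, Duhamel comparison with Mehler's kernel | Finite propagation speed and smoothness of a resolvent in parameters |
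| High energies | Bismut–Freed cancellation, degrees in $r$ of the heat coefficients, further Duhamel estimates | The reflection $z\mapsto-z$ and Taylor's formula |
| Low energies | Laplace inversion of Mehler's formula, construction and estimation of a limit measure, weak convergence | A Fourier transform in one variable and monotonicity |

This proof and Theorem 2 are, as far as I know, new. Several ingredients are classical. Localization by finite propagation speed is due to Cheeger, Gromov and Taylor [CGT]. Rescaling to a constant magnetic field is used by Bismut and Vasserot [BV], and [S1] remarks that it also gives the limits of the heat traces. For expansions in the regime of fixed $b>0$, see [MM, S2, K]. Treating $h=0$ as an ordinary parameter value is the idea of Connes's tangent groupoid [Co]. Parity arguments appear in [MM] and, for individual Duhamel terms, in [S1].

### Tools

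Besides the spectral theorem and basic elliptic theory, we use two standard facts. Neither involves the parameter $r$.

1. **Finite propagation speed** [Ch]. Let $P$ be a symmetric first-order operator with smooth coefficients on a complete Riemannian manifold, with principal symbol of norm at most $\sigma|\xi|$. Then $P$ is essentially self-adjoint, and $e^{itP}$ enlarges supports by at most $\sigma|t|$. Consequently, if $P$ is elliptic and $\hat f\in C_c^\infty(-\tau,\tau)$, the value at $(y,y)$ of the kernel of $f(P)=\frac1{2\pi}\int\hat f(t)e^{itP}dt$ depends only on $P$ in the ball of radius $\sigma\tau+1$ about $y$.

2. **The eta invariant is defined** [APS]. The function $\eta(D_r,s)$ continues meromorphically to $\mathbb C$ and has no pole at $s=0$.

## 2. A smooth function of two variables

Let $\mathcal B$ be the space of functions $f$ on $\mathbb R$ with $\hat f\in C_c^\infty(\mathbb R)$. Such functions are entire and decrease rapidly in every horizontal strip. For $f\in\mathcal B$, $h>0$ and $b\ge0$, put

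$$G_f(h,b)=h^n\operatorname{Tr}f(hD_r),\qquad r=b/h^2 .$$

**Proposition 3.** *Let $f\in\mathcal B$.*

**(a)** *For some $h_0>0$, the function $G_f$ extends smoothly to $[0,h_0]\times[0,\infty)$.*

**(b)** *If $f$ is odd, then $G_f(0,b)=0$.*

**(c)** *If $f$ is real, even and nonincreasing on $[0,\infty)$, then $G_f(0,b)\le C(1+b)^m$.*

*Proof.* **Localization.** Cover $Y$ by finitely many charts over which $S\otimes L$ is unitarily trivial, and take a subordinate partition of unity $\{\chi\}$. In each chart multiply sections by $(\det g)^{1/4}$, so that the measure becomes Lebesgue measure. With $p_j=-i\partial_j$ and $\{A,B\}=AB+BA$, we have

$$D_r=\tfrac12\sum_j\{\gamma^j,p_j\}+V+r\sum_j\alpha_j\gamma^j .$$

Here $\gamma^j(x)$ and $V(x)$ are Hermitian $d\times d$ matrices, and $\{\gamma^j,\gamma^k\}=2g^{jk}$.

Let $y\in\operatorname{supp}\chi$. Conjugate by the phase $e^{ir\alpha(y)\cdot(x-y)}$ and substitute $x=y+hz$. This turns $hD_r$ into

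$$\tfrac12\sum_j\{\gamma^j(y+hz),p_j\}+hV(y+hz)+b\sum_j\frac{\alpha_j(y+hz)-\alpha_j(y)}{h}\,\gamma^j(y+hz),\tag{1}$$

where $p_j$ now acts in $z$. The difference quotient equals $\int_0^1z\cdot\nabla\alpha_j(y+thz)\,dt$. So all coefficients are smooth up to $h=0$.

We extend (1) to all of $\mathbb R^n$. Choose $\tau$ with $\operatorname{supp}\hat f\subset(-\tau,\tau)$. Choose $\sigma$ with $\|\sum\xi_j\gamma^j\|\le\sigma|\xi|$ on a compact neighbourhood $U$ of $\operatorname{supp}\chi$. Fix $\kappa\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ with $\kappa(z)=z$ for $|z|\le\sigma\tau+1$. Take $h_0$ so small that $y+h\kappa(z)\in U$ for all $y\in\operatorname{supp}\chi$, all $z$ and $0\le h\le h_0$.

Let $P=P_{y,h,b}$ be the operator (1) with $z$ replaced by $\kappa(z)$ in all coefficient functions. It is elliptic and self-adjoint on $\mathbb R^n$. Its coefficients are smooth in $(z,y,h,b)$ and independent of $z$ outside a fixed ball. Finite propagation speed gives, for $0<h\le h_0$,

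$$G_f(h,b)=\sum_\chi\int\chi(y)\,k_f(y,h,b)\,dy,\qquad k_f(y,h,b):=\operatorname{tr}f(P)(0,0).$$

The factor $h^n$ in $G_f$ is the Jacobian of the substitution. It now suffices to prove (a), (b) and (c) for $k_f$, uniformly in $y$.

**Proof of (a).** For $l\ge0$, the operator $P+i:H^{l+1}(\mathbb R^n)\to H^l(\mathbb R^n)$ is invertible and depends smoothly on $(y,h,b)$ in operator norm. Hence so does its inverse. Evaluation at the origin is bounded on $H^n$, so

$$J=\operatorname{ev}_0\circ(P+i)^{-n}:L^2\to\mathbb C^d$$

is smooth in the parameters. With $F(\lambda)=(1+\lambda^2)^nf(\lambda)$ we have $f(P)(0,0)=JF(P)J^*$. Cauchy's formula on the strip $|\operatorname{Im}\zeta|\le1$ gives

$$F(P)=\frac1{2\pi i}\int_{|\operatorname{Im}\zeta|=1}F(\zeta)(\zeta-P)^{-1}d\zeta.\tag{2}$$

It remains to justify differentiating under the integral. The parameter $b$ enters $P$ linearly and only in the zeroth-order term. So the elliptic estimate reads

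$$\|v\|_{H^1}\le C\big(\|Pv\|+(1+b)\|v\|\big),$$

where unmarked norms refer to $L^2$. Thus each derivative $P'$ of $P$ in the parameters, of any order, satisfies

$$\|P'(\zeta-P)^{-1}\|\le C\,\frac{|\zeta|+b}{|\operatorname{Im}\zeta|},\qquad|\operatorname{Im}\zeta|\ge1.\tag{3}$$

Each derivative of the resolvent is a sum of products of the resolvent with factors of this form. It therefore grows at most polynomially along the contour, while $F$ decreases rapidly. So $F(P)$ is smooth in the parameters, and so is $k_f$.

**Proof of (b).** At $h=0$, the expression (1) is defined on all of $\mathbb R^n$. It is the flat Dirac operator with constant magnetic field $b\,d\alpha_y$:

$$M_b=\sum_j\gamma^j(y)\big(p_j+b\,z\cdot\nabla\alpha_j(y)\big).$$

By finite propagation speed, $k_f(y,0,b)=\operatorname{tr}f(M_b)(0,0)$. The reflection $z\mapsto-z$ fixes the origin and conjugates $M_b$ to $-M_b$. Hence $f(M_b)(0,0)=f(-M_b)(0,0)$, and this vanishes when $f$ is odd.

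**Proof of (c).** Since $n$ is odd, the two-form $d\alpha_y$ has a null vector. Choose $g_y$-orthonormal linear coordinates in which $\partial/\partial z_n$ is such a vector. This multiplies the kernel at $(0,0)$ by a positive constant independent of $b$.

Conjugating by $e^{ibq(z)}$, for a suitable real quadratic form $q$, replaces the linear potential by $\frac b2\,d\alpha_y(z,\cdot)$. This form involves neither $z_n$ nor $dz_n$. So $M_b$ becomes $\gamma^np_n+Q_b$, where $(\gamma^n)^2=1$ and $Q_b$ is a magnetic Dirac operator on $\mathbb R^{2m}$ that anticommutes with $\gamma^n$. Its square is $p_n^2+Q_b^2$.

Take the Fourier transform in $z_n$. Then dilate $\mathbb R^{2m}$ by $\sqrt b$, which turns $Q_b$ into $\sqrt b\,Q_1$. For even $f$ and $b>0$ we obtain

$$f(M_b)(0,0)=\frac{b^m}{2\pi}\int_{\mathbb R}f\Big(\sqrt{\xi^2+bQ_1^2}\,\Big)(0,0)\,d\xi .$$

The kernels are smooth and the integral converges, because $f(\sqrt{\xi^2+b\lambda^2})$ is a Schwartz function of $(\xi,\lambda)$.

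Since $f$ is nonincreasing, the operator under the integral is nonincreasing in $b$. The same then holds for its kernel on the diagonal. Thus $k_f(y,0,b)\le b^mk_f(y,0,1)$ for $b\ge1$. Since $k_f$ is bounded on compact sets,

$$k_f(y,0,b)\le C(1+b)^m\qquad(b\ge0).\tag{4}$$

This proves (c). ∎

## 3. Proof of Theorem 1

Choose a real even $\theta\in\mathcal B$ with $\int_0^\infty\theta^2=1$, and put

$$\phi(\lambda)=\lambda\,\theta(\lambda)^2,\qquad\psi(\lambda)=\int_\lambda^\infty\phi .$$

Then $\phi\in\mathcal B$ is odd. The function $\psi$ is even, Schwartz, positive, and decreasing on $[0,\infty)$. It belongs to $\mathcal B$ because $\psi'=-\phi$.

**Low energies.** For $h>0$ define

$$\eta_h(D_r)=\int_h^\infty\operatorname{Tr}\phi(tD_r)\,\frac{dt}t=\sum_{\lambda\ne0}\operatorname{sign}(\lambda)\int_{h|\lambda|}^\infty\theta^2 .$$

We have $\int_x^\infty\theta^2\le C\psi(x)$ for all $x\ge0$. Indeed, $C=1$ works for $x\ge1$, and $C=1/\psi(1)$ works for $x\le1$. Summing over all eigenvalues, including zero, gives

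$$|\eta_h(D_r)|+\dim\ker D_r\le C\operatorname{Tr}\psi(hD_r)=Ch^{-n}G_\psi(h,rh^2).\tag{5}$$

**High energies.** Fix $b\ge1$ and put $h=\sqrt{b/r}$, with $r$ large. The function $\mu(s)=\int_0^\infty t^s\theta(t)^2dt$ is holomorphic for $\operatorname{Re}s>-1$, and $\mu(0)=1$. For $\operatorname{Re}s>n$, termwise integration gives

$$\mu(s)\,\eta(D_r,s)=\int_0^\infty t^{s-1}\operatorname{Tr}\phi(tD_r)\,dt .$$

The integral over $[h,\infty)$ is entire in $s$ and equals $\eta_h(D_r)$ at $s=0$. In the integral over $[0,h]$, substitute $t=hu$. We find that $\eta(D_r)-\eta_h(D_r)$ is the value at $s=0$ of the continuation of

$$h^{s-n}\int_0^1u^{s-n-1}\Phi(u)\,du,\qquad\Phi(u)=G_\phi(hu,bu^2).$$

By Proposition 3(a) and (b), $G_\phi(hu,bu^2)$ is smooth on $[0,h_0]\times[0,1]$ as a function of $(h,u)$, and it vanishes at $h=0$. Therefore

$$\|\Phi\|_{C^{n+1}[0,1]}\le C_bh .$$

Taylor's formula gives $\Phi(u)=\sum_{k=0}^nc_ku^k+u^{n+1}\rho(u)$, with $|c_k|\le C_bh$ and $|\rho|\le C_bh$. The continuation of the integral to $\operatorname{Re}s>-1$ is

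$$\sum_{k=0}^n\frac{c_k}{s+k-n}+\int_0^1u^s\rho(u)\,du .$$

Since $\eta(D_r,s)$ has no pole at $0$, we have $c_n=0$. Setting $s=0$ gives

$$|\eta(D_r)-\eta_h(D_r)|\le C_b\,h^{1-n},\qquad h=\sqrt{b/r}.\tag{6}$$

**Conclusion.** Add (5) and (6), and use $r^{-n/2}h^{-n}=b^{-n/2}$:

$$r^{-n/2}\big(|\eta(D_r)|+\dim\ker D_r\big)\le b^{-n/2}\big(C\,G_\psi(h,b)+C_bh\big).$$

Let $r\to\infty$ with $b$ fixed, so that $h\to0$. By Proposition 3(a) and (c), the right side tends to

$$Cb^{-n/2}G_\psi(0,b)\le C'b^{-1/2},$$

with $C'$ independent of $b$. Since $b\ge1$ is arbitrary, Theorem 1 follows. ∎

## 4. The power saving

To prove Theorem 2 we let $b$ grow with $r$. This needs one more estimate. In the construction of Section 2, use the same $\tau$, $\kappa$ and $h_0$ for $\phi$ and $\psi$.

**Lemma 4.** *Let $f\in\{\phi,\psi\}$. For $b\ge1$ and $0\le h\le\min(h_0,1/b)$,*

$$|\partial_hG_f(h,b)|\le Cb^{m+1}.$$

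*Proof.* A dot denotes $\partial_h$, and constants are independent of $y,h,b$. Put

$$E=(b^{-1/2}P+i)^n,\qquad I=\operatorname{ev}_0\circ E^{-1},\qquad K=I\,(P+i)^{-1}.$$

Then $KK^*=\omega(P)(0,0)$, where $\omega(\lambda)=(1+\lambda^2)^{-1}(1+\lambda^2/b)^{-n}$.

**Step 1: $\|\dot I\|\le Cb^{m/2+1}$.** Fix $w$ with $\|w\|=1$, and let $v=E^{-1}w$. Then $\|v\|\le1$. By (3) with $\zeta=-i\sqrt b$, we also have $\|\dot v\|\le Cb^{1/2}$. These functions satisfy

$$Ev=w,\qquad E\dot v=-\dot Ev.$$

Apply the unitary dilation $v^\sharp(z)=b^{-n/4}v(z/\sqrt b)$. On the unit ball, it turns $b^{-1/2}P$ into the operator (1) with $(h,b)$ replaced by $(h/\sqrt b,1)$. So on that ball $E$ becomes uniformly elliptic of order $n$, and the coefficients of $E$ and $\dot E$ become uniformly bounded in every $C^k$.

Interior elliptic estimates for the two equations give, in turn,

$$\|v^\sharp\|_{H^n(|z|<1/2)}\le C,\qquad\|\dot v^\sharp\|_{H^n(|z|<1/4)}\le Cb^{1/2}.$$

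By Sobolev embedding, $|\dot Iw|=|\dot v(0)|\le Cb^{n/4+1/2}\le Cb^{m/2+1}$.

**Step 2: $\|K\|\le Cb^{m/2}$ at $h=0$.** For $\Lambda\ge1$, the Fourier transform of $\psi(\cdot/\Lambda)$ is supported in $(-\tau,\tau)$. So we may replace $P$ by $M_b$ in computing $\psi(P/\Lambda)(0,0)$. Dilation by $\Lambda$ turns $M_b/\Lambda$ into $M_{b/\Lambda^2}$. Hence, by (4),

$$\operatorname{tr}\psi(P/\Lambda)(0,0)=\Lambda^nk_\psi(y,0,b/\Lambda^2)\le C\Lambda(\Lambda^2+b)^m .$$

Let $\Lambda$ run over $1,2,4,\dots$. Then

$$\omega(\lambda)\le C\sum_\Lambda\omega(\Lambda)\,\psi(\lambda/\Lambda),$$

as one sees by keeping only the term with the least $\Lambda\ge|\lambda|$. By the spectral theorem, $u\mapsto\operatorname{tr}u(P)(0,0)$ is integration against a positive measure. Therefore

$$\|K\|^2\le\operatorname{tr}KK^*\le C\sum_\Lambda\omega(\Lambda)\,\Lambda(\Lambda^2+b)^m\le Cb^m\sum_\Lambda\Lambda^{-1}\le Cb^m .$$

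**Step 3.** We have $\dot K=\dot I(P+i)^{-1}-K\dot P(P+i)^{-1}$. Step 1 and (3) give

$$\|\dot K\|\le Cb\,\big(b^{m/2}+\|K\|\big).$$

By Step 2 and Gronwall's inequality, for $hb\le1$,

$$\|K\|\le Cb^{m/2},\qquad\|\dot K\|\le Cb^{m/2+1}.$$

Finally, $f(P)(0,0)=KF(P)K^*$, where now $F=f/\omega$. This function is entire and decreases rapidly in the strip $|\operatorname{Im}\zeta|\le1$, uniformly in $b\ge1$. By (2) and (3), $\|F(P)\|\le C$ and $\|\partial_hF(P)\|\le Cb$. The product rule gives $|\partial_hk_f|\le Cb^{m+1}$. Integrating in $y$ proves the lemma. ∎

*Proof of Theorem 2.* Let $r$ be large, and put $\varepsilon=r^{-1/2}$ and $h=r^{-1/3}$. By (6) with $b=1$,

$$|\eta(D_r)-\eta_\varepsilon(D_r)|\le Cr^m .$$

For $\varepsilon\le t\le h$, the number $b=rt^2$ satisfies $b\ge1$ and $tb\le1$. Lemma 4 and Proposition 3(b) give $|G_\phi(t,rt^2)|\le Ct(rt^2)^{m+1}$. Hence

$$|\eta_\varepsilon(D_r)-\eta_h(D_r)|\le\int_\varepsilon^ht^{-n-1}|G_\phi(t,rt^2)|\,dt\le Cr^{m+1}\int_\varepsilon^ht\,dt\le Cr^{m+1/3}.$$

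Now take $b=rh^2=r^{1/3}$, so that $hb=1$. Lemma 4 and Proposition 3(c) give $G_\psi(h,b)\le Cb^m$. By (5),

$$|\eta_h(D_r)|+\dim\ker D_r\le Ch^{-n}b^m=Cr^{m+1/3}.$$

Adding the three estimates proves the theorem, since $m+\frac13=\frac n2-\frac16$. ∎

## References

[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, *Spectral asymmetry and Riemannian geometry I, III*, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43–69; 79 (1976), 71–99.

[BV] J.-M. Bismut and E. Vasserot, *The asymptotics of the Ray–Singer analytic torsion associated with high powers of a positive line bundle*, Comm. Math. Phys. 125 (1989), 355–367.

[CGT] J. Cheeger, M. Gromov and M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[Ch] P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.

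[Co] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[DL] X. Dai and Y. Li, *Asymptotic spectral flow*, arXiv:2207.04811.

[K] Yu. A. Kordyukov, *Semiclassical asymptotic expansions for functions of the Bochner–Schrödinger operator*, arXiv:2205.09011.

[MM] X. Ma and G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.

[S1] N. Savale, *Asymptotics of the eta invariant*, Comm. Math. Phys. 332 (2014), 847–884; arXiv:1403.7020.

[S2] N. Savale, *Koszul complexes, Birkhoff normal form and the magnetic Dirac operator*, Anal. PDE 10 (2017), 1793–1844; arXiv:1511.08545.

[T1] C. H. Taubes, *The Seiberg–Witten equations and the Weinstein conjecture*, Geom. Topol. 11 (2007), 2117–2202.

[T2] C. H. Taubes, *Asymptotic spectral flow for Dirac operators*, Comm. Anal. Geom. 15 (2007), 569–587; arXiv:math/0612126.

[Ts] C.-J. Tsai, *Dirac spectral flow on contact three manifolds I: eigensection estimates and spectral asymmetry*, arXiv:1307.4604.
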